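# Preduals of $L_1$ that are not $\pi_1$-spaces

Claude

*Autonomous unpublished manuscript*

## Foreword

This paper determines how far the approximation of a predual of $L_1$ by isometric copies of the spaces $\ell_\infty^n$ extends beyond the separable case. The question arises from three classical theorems.

**Context 1.** Lazar and Lindenstrauss [11] proved in 1966 that every separable Banach space whose dual is an $L_1$-space is the closure of an increasing union of subspaces isometric to spaces $\ell_\infty^n$. Is this true without separability, if the sequence of subspaces is replaced by a directed family?

**Context 2.** Michael and Pełczyński [16] proved that for $K$ compact metrizable, $C(K)$ is the closure of an increasing union of subspaces spanned by peaked partitions of unity. Does the directed version hold for every compact Hausdorff space?

**Context 3.** Every metrizable Choquet simplex is an inverse limit of finite-dimensional simplices with surjective affine bonding maps [12]. Is metrizability needed?

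The answers are as follows.

**Context 1.** The statement is true in density at most $\aleph_1$ (Theorem 2-2.2). It fails for an isometric predual of $\ell_1(\omega_2)$ (Theorem 3-2.1).

**Context 2.** The answer is negative in ZFC, with a two-dimensional counterexample of weight $\min\{2^{\aleph_1},\mathfrak c^+\}$ (Theorem 3-3.1). It is positive for all weights below $\max\{\aleph_2,\mathfrak p\}$ (Corollary 2-2.3 and Theorem 4-3.2). The two bounds agree under Martin's Axiom, and the case of weight $\aleph_2$ is independent of ZFC.

**Context 3.** The least weight of a Choquet simplex without such a representation is $\aleph_2$ (Corollaries 2-2.3 and 3-2.2).

The Banach spaces in the counterexamples do not even have a dense polyhedral subspace.

## 1. Background

### 1-1. Introduction

All Banach spaces are real. An *$L_1$-predual* is a Banach space whose dual is isometric to some $L_1(\mu)$. The spaces $C(K)$ are examples. An *$\ell_\infty$-subspace* is a subspace isometric to $\ell_\infty^n$ for some integer $n\ge0$.

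A Banach space is a *$\pi_1$-space* if it has a family of finite-dimensional subspaces, directed under inclusion and with dense union, each of which is the range of a contractive projection. It is a *$\pi_1^\infty$-space* if the members of the family can be taken to be $\ell_\infty$-subspaces. These notions go back to Lindenstrauss [13] and to Michael and Pełczyński [15].

By [11], a Banach space is an $L_1$-predual iff each of its finite subsets lies arbitrarily close to an $\ell_\infty$-subspace. The issue is whether these subspaces can be chosen to form a directed family. In the separable case this is done by successive perturbations [11, 15, 16]. Those papers leave the nonseparable case undecided, and we know of no later solution, even for spaces $C(K)$ or in density $\aleph_1$. The two classes are sometimes identified. For instance, the preprint [7] defines Lindenstrauss spaces by the $\pi_1^\infty$ property.

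The closest precedent is in operator algebras. Farah and Katsura [6] proved that for C\*-algebras, local approximability by finite-dimensional subalgebras implies directed approximability in density at most $\aleph_1$, but not in general. For commutative algebras, both of their conditions just mean that the spectrum is zero-dimensional. Obstructions of size $\aleph_2$ also occur in Wehrung's work on ordered vector spaces with interpolation [18].

Chapter 2 refines a finite-dimensional approximation theorem of Lazar and Lindenstrauss [12, Theorem 3.1], so that a chain of subspaces can be enlarged without being moved. As in [6], such a relative statement can be iterated $\omega_1$ times.

Chapter 3 contains the counterexamples. A counting argument on $\omega_1\times\omega_2$, of the kind behind Kuratowski's characterization of the alephs [9], finds in any dense subspace three functions whose span has a curved unit sphere. In a space $C(K)$, an approximating function can straighten out any one prescribed curve, so the counterexample there has to anticipate all possible approximants. Chapter 4 shows that this extra cost in weight cannot be avoided in ZFC.

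### 1-2. Basic concepts

#### Set theory

We put $\mathfrak c:=2^{\aleph_0}$ and denote the pseudo-intersection number by $\mathfrak p$. Thus $\aleph_1\le\mathfrak p\le\mathfrak c$.

A poset is *$\sigma$-centered* if it is a countable union of sets in each of which any finitely many elements have a common extension in the poset. Bell's Theorem [2] states that for any family of fewer than $\mathfrak p$ dense subsets of a $\sigma$-centered poset, some filter meets them all. Martin's Axiom implies that $\mathfrak p=\mathfrak c$, and that $2^{\aleph_1}=\mathfrak c$ in case $\mathfrak c>\aleph_1$.

#### Banach spaces and simplices

Compact spaces are nonempty and Hausdorff. For infinite $K$, the density of $C(K)$ is the weight of $K$. A *peaked partition of unity* is a finite family of nonnegative continuous functions, each of norm one, with sum $1$. Its span is an $\ell_\infty$-subspace, called a *peaked partition subspace*.

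A normed space is *polyhedral* if the unit ball of each of its finite-dimensional subspaces is a polytope. The bidual of an $L_1$-predual $X$ is $1$-injective, and the finite-dimensional $1$-injective spaces are exactly the $\ell_\infty^n$ (see [10]). So a finite-dimensional subspace of $X$ is the range of a contractive projection iff it is an $\ell_\infty$-subspace. This gives the following.

**Lemma 1-2.1.** *An $L_1$-predual is a $\pi_1$-space iff it is a $\pi_1^\infty$-space. In that case it has a dense polyhedral subspace.*

We write $A(S)$ for the space of continuous affine functions on a compact convex set $S$. If $S$ is a Choquet simplex, then $A(S)$ is an $L_1$-predual.

A closed subspace $X$ of $C(K)$ containing the constants has *Riesz interpolation* if, whenever $f_1,f_2\le g_1,g_2$ in $X$, some $h\in X$ satisfies $f_1,f_2\le h\le g_1,g_2$. In that case the state space $S$ of $X$ is a Choquet simplex and $X$ is isometric to $A(S)$ (see [1, Chapter II]).

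#### Selections

A set-valued map $\Phi$ is *lower semicontinuous* if $\{x\mid\Phi(x)\cap U\ne\varnothing\}$ is open for every open set $U$. We use three known results.

**Theorem 1-2.2 (Hoffman [8]).** *Let $P$ be a polytope and let $\pi$ be an affine map from $P$ to a finite-dimensional normed space. There is a constant $L$ such that for all $p\in P$ and $z\in\pi(P)$, some $p'\in P$ satisfies $\pi(p')=z$ and $\|p'-p\|\le L\|z-\pi(p)\|$.*

**Theorem 1-2.3 (Michael [14]).** *Every lower semicontinuous map from a compact space to the nonempty closed convex subsets of $\mathbb R^n$ has a continuous selection.*

**Theorem 1-2.4 (Lazar and Lindenstrauss [12, Theorem 2.2]).** *Let $B$ be the dual unit ball of an $L_1$-predual, with the weak\* topology. Let $\Phi$ be a lower semicontinuous map from $B$ to the nonempty closed convex subsets of a finite-dimensional space, whose graph is convex and symmetric. Let $B_0$ be a closed face of $B$. Then every continuous odd affine selection of $\Phi$ on $\operatorname{conv}(B_0\cup-B_0)$ extends to a continuous odd affine selection of $\Phi$ on $B$.*

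## 2. Preduals of $L_1$ of density at most $\aleph_1$

**Abstract.** We show that an increasing sequence of finite-dimensional polyhedral subspaces of an $L_1$-predual can be enlarged, term by term, to an increasing sequence of $\ell_\infty$-subspaces that approximates a given vector. The positive result in density $\aleph_1$ follows by transfinite iteration.

Throughout this chapter $X$ is an $L_1$-predual and $B$ is the unit ball of $X^*$, with the weak\* topology.

### 2-1. Projections adapted to two polyhedral subspaces

The sum of two polyhedral subspaces need not be polyhedral. The next lemma makes it so, by a small isometric displacement of one summand.

**Lemma 2-1.1.** *Let $E$ and $F$ be polyhedral subspaces of a finite-dimensional subspace $G$ of $X$, and let $\varepsilon>0$. There is a contractive projection $Q$ of $X$ onto an $\ell_\infty$-subspace such that*

*(i) $Qx=x$ for all $x\in E$;*

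*(ii) $\|Qx\|=\|x\|$ for all $x\in F$;*

*(iii) $\|Qx-x\|\le\varepsilon\|x\|$ for all $x\in G$.*

*Proof.* We may assume that $G\neq\{0\}$. For a nonempty finite set $H$ of extreme points of $B$, put $[H]:=\operatorname{conv}(H\cup-H)$. Call $H$ *ample* if restriction maps $[H]$ onto the unit ball of $E^*$ and onto the unit ball of $F^*$. Both balls are polytopes, and every extreme point of the dual ball of a subspace extends to an extreme point of $B$. So ample sets exist.

*Claim.* There is an ample set $H$ such that for each $x^*\in B$, some $\mu\in[H]$ satisfies $\mu|_E=x^*|_E$ and $\|(\mu-x^*)|_G\|<\varepsilon$.

*Proof of Claim.* Each $z$ in the unit ball of $G^*$ is a finite convex combination of extreme points of that ball. So there are an ample set $H_z$ and $\mu_z\in[H_z]$ with $\mu_z|_G=z$. Let $L_z$ be the constant given by Theorem 1-2.2 for the restriction map from $[H_z]$ to $E^*$. For each $z'$ in the unit ball of $G^*$, there is $\mu\in[H_z]$ with $\mu|_E=z'|_E$ and
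$$\|\mu|_G-z'\|\le(L_z+1)\|z'-z\|.$$
Thus $H_z$ works for all functionals whose restriction to $G$ lies in a certain neighborhood of $z$. By compactness, the union of finitely many $H_z$ is as required. ∎ Claim

We may assume that $H\cap-H=\varnothing$. The extreme points of the unit ball of an $L_1$-space are, up to sign, the normalized characteristic functions of atoms. Hence $H$ is linearly independent and $\operatorname{conv}H$ is a closed face of $B$. Set
$$\Phi(x^*):=\{\mu\in[H]\mid \mu|_E=x^*|_E\text{ and }\|(\mu-x^*)|_G\|\le\varepsilon\},\qquad\text{for }x^*\in B.$$
The values of $\Phi$ are nonempty and closed, and its graph is convex and symmetric.

To prove lower semicontinuity, let $\mu\in\Phi(x^*)$. Taking a convex combination with the functional given by the Claim, we find $\mu'\in\Phi(x^*)$, as close to $\mu$ as we wish, with $\|(\mu'-x^*)|_G\|<\varepsilon$. If $y^*$ is close enough to $x^*$, then Theorem 1-2.2 gives $\mu''\in[H]$ close to $\mu'$ with $\mu''|_E=y^*|_E$. The strict inequality persists, so $\mu''\in\Phi(y^*)$.

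The identity on $[H]$ is a selection of $\Phi$ on $[H]$. By Theorem 1-2.4, it extends to a continuous odd affine selection $h\colon B\to[H]$. For $x\in X$, the function $x^*\mapsto\langle h(x^*),x\rangle$ is continuous, odd, and affine on $B$. It is therefore the evaluation at a unique vector $Qx\in X$.

The map $Q$ is linear. As $h$ is a retraction onto $[H]$, we have
$$Q^2=Q,\qquad\|Qx\|=\max_{e\in H}|e(x)|,\qquad e(Qx)=e(x)\quad\text{for all }e\in H.$$
Since $H$ is linearly independent, evaluation on $H$ is an isometry from $Q(X)$ onto $\ell_\infty(H)$. Item (ii) holds because $H$ is ample. Items (i) and (iii) hold because $h$ is a selection of $\Phi$. ∎

### 2-2. Enlarging chains

**Lemma 2-2.1.** *Let $E_0\subseteq E_1\subseteq\cdots$ be finite-dimensional polyhedral subspaces of $X$, let $x\in X$, and let $\varepsilon>0$. There are $\ell_\infty$-subspaces $F_0\subseteq F_1\subseteq\cdots$ of $X$ such that $E_n\subseteq F_n$ for all $n$ and $\operatorname{dist}(x,F_0)<\varepsilon$.*

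*Proof.* Choose $\delta>0$ with $2\delta\|x\|<\varepsilon$. Using Lemma 2-1.1, construct inductively contractive projections $Q_n$ onto $\ell_\infty$-subspaces $G_n$ such that

- $Q_n$ is the identity on $E_n$;
- $\|Q_0x-x\|\le\delta\|x\|$;
- $\|Q_{n+1}y\|=\|y\|$ and $\|Q_{n+1}y-y\|\le2^{-n-1}\delta\|y\|$ for all $y\in G_n$.

The formula
$$U_ny:=\lim_{m\to\infty}Q_mQ_{m-1}\cdots Q_{n+1}y$$
defines a linear isometric embedding $U_n\colon G_n\to X$ that fixes $E_n$ pointwise. Furthermore, $U_n=U_{n+1}Q_{n+1}$ on $G_n$. So the spaces $F_n:=U_n(G_n)$ form an increasing sequence of $\ell_\infty$-subspaces, with $E_n\subseteq F_n$. Finally, $\|x-U_0Q_0x\|\le2\delta\|x\|<\varepsilon$. ∎

**Theorem 2-2.2.** *Every $L_1$-predual $X$ of density at most $\aleph_1$ is a $\pi_1^\infty$-space. The members of the directed family can all be taken to contain a given finite-dimensional polyhedral subspace $E$.*

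*Proof.* Call a linear subspace $Y$ of $X$ *good* if each finite subset of $Y$ lies in an $\ell_\infty$-subspace of $Y$. The union of a chain of good subspaces is good. A good subspace of countable algebraic dimension is the union of an increasing sequence of $\ell_\infty$-subspaces.

Let $((x_\xi,\varepsilon_\xi)\mid\xi<\omega_1)$ enumerate $D\times\{1/n\mid n\ge1\}$, for a dense subset $D$ of $X$. We construct an increasing chain $(Y_\xi\mid\xi<\omega_1)$ of good subspaces of countable dimension. Lemma 2-2.1, applied to the constant sequence $E$, gives $Y_0\supseteq E$. The same lemma gives $Y_{\xi+1}\supseteq Y_\xi$ with $\operatorname{dist}(x_\xi,Y_{\xi+1})<\varepsilon_\xi$. At limit stages we take unions.

The union of the chain is good and dense. Its $\ell_\infty$-subspaces containing $E$ form the required family. ∎

**Corollary 2-2.3.** *(i) If $K$ is a compact space of weight at most $\aleph_1$, then $C(K)$ is the closure of a directed union of peaked partition subspaces.*

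*(ii) Every Choquet simplex $S$ of weight at most $\aleph_1$ is an inverse limit of finite-dimensional simplices with surjective affine bonding maps.*

*Proof.* Apply Theorem 2-2.2 to $C(K)$, respectively to $A(S)$, with $E$ the space of constants. Let $F$ be a member of the resulting family. As $1$ is an extreme point of the unit ball of $F$, we can choose an $\ell_\infty^n$-basis $e_1,\dots,e_n$ of $F$ with sum $1$. From $\|1-2e_i\|=1$ we get $e_i\ge0$, so this basis is a peaked partition of unity. This proves (i).

In case (ii), the affine map $(e_1,\dots,e_n)$ sends $S$ into the standard simplex and attains every vertex, so it is onto. Inclusions between members of the family induce affine surjections between these simplices. The resulting map from $S$ to the inverse limit is one-to-one by density, and onto by compactness. ∎

## 3. Spaces without dense polyhedral subspaces

**Abstract.** To a doubly indexed family of closed subsets of a triangle we attach a compact space. We give a criterion for a space of functions on it to be non-polyhedral, and we deduce both counterexamples from that criterion.

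### 3-1. The compact space of a family of closed sets

Give $\mathbb R^2$ its Euclidean norm $|\cdot|$, and let $D$ be the closed unit disc. Let $\Delta$ be a closed equilateral triangle with inscribed disc $D$. So $|t|\le2$ for all $t\in\Delta$.

Let $A$ and $\Lambda$ be infinite discrete spaces. Form the one-point compactifications
$$H:=(A\times\Delta)\cup\{\infty\},\qquad\Lambda^*:=\Lambda\cup\{\infty\}.$$
Given a family $(F_{\alpha,\lambda}\mid\alpha\in A,\ \lambda\in\Lambda)$ of closed subsets of $\Delta$, put
$$K:=(H\times\{\infty\})\cup(\{\infty\}\times\Lambda^*)\cup\{((\alpha,t),\lambda)\mid\alpha\in A,\ \lambda\in\Lambda,\ t\in F_{\alpha,\lambda}\}.$$
This is a closed subset of $H\times\Lambda^*$, of dimension $2$ and weight $\operatorname{card}A+\operatorname{card}\Lambda$.

**Lemma 3-1.1.** *For each $f\in C(K)$ there are countable sets $A_f\subseteq A$ and $\Lambda_f\subseteq\Lambda$ such that, at all points of $K$,*
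$$f((\alpha,t),v)=f(\infty,v)\quad\text{if }\alpha\in A\setminus A_f,\qquad f(u,\lambda)=f(u,\infty)\quad\text{if }\lambda\in\Lambda\setminus\Lambda_f.$$

*Proof.* For each $n\ge1$, the set of all $(u,v)\in K$ with $|f(u,v)-f(\infty,v)|\ge1/n$ is compact. Its projection to $H$ omits $\infty$, so it meets only finitely many of the sets $\{\alpha\}\times\Delta$. Let $A_f$ consist of the indices $\alpha$ that occur for some $n$. The set $\Lambda_f$ is obtained in the same way. ∎

For $\alpha\in A$, define $x_\alpha\colon K\to\mathbb R^2$ by $x_\alpha(u,v):=t$ if $u=(\alpha,t)$, and $x_\alpha(u,v):=0$ if $u\notin\{\alpha\}\times\Delta$. For $\lambda\in\Lambda$, let $y_\lambda$ be the characteristic function of $\{(u,v)\in K\mid v=\lambda\}$. All these maps are continuous. For the rest of this chapter, $\varepsilon:=1/25$.

**Proposition 3-1.2.** *Let $Y$ be a linear subspace of $C(K)$ whose closure contains all $y_\lambda$. Let $A_0\subseteq A$ and $\Lambda_0\subseteq\Lambda$ have cardinalities $\aleph_1$ and $\aleph_2$, respectively. For each $\alpha\in A_0$, let $f_\alpha\colon K\to\mathbb R^2$ have both coordinates in $Y$ and satisfy $|f_\alpha-x_\alpha|\le\varepsilon$. Put*
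$$\varphi_\alpha(t):=f_\alpha((\alpha,t),\infty),\qquad\text{for }t\in\Delta.$$
*Suppose that for all $(\alpha,\lambda)\in A_0\times\Lambda_0$, the convex hull of $\varphi_\alpha(F_{\alpha,\lambda})$ contains $\frac12D$ and is not a polygon. Then $Y$ is not polyhedral.*

*Proof.* The sets $\Lambda_f$, where $f$ ranges over the coordinates of all the $f_\alpha$, have a union of cardinality at most $\aleph_1$. Pick $\lambda\in\Lambda_0$ outside this union. Next pick $g\in Y$ with $\|g-y_\lambda\|\le\varepsilon$, and then $\alpha\in A_0\setminus A_g$.

Let $C$ be the convex hull of $\varphi_\alpha(F_{\alpha,\lambda})$, and let $s(a):=\max_{z\in C}\langle a,z\rangle$ be its support function. Put $c:=g(\infty,\lambda)$, so that $|c-1|\le\varepsilon$. For $a\in\mathbb R^2$, the function
$$h_a:=4g+\langle a,f_\alpha\rangle$$
belongs to $Y$.

*Claim.* If $1<|a|<2$, then $\|h_a\|=4c+s(a)$.

*Proof of Claim.* Put $P:=\{((\alpha,t),\lambda)\mid t\in F_{\alpha,\lambda}\}$. By the choice of $\alpha$ and $\lambda$,
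$$h_a((\alpha,t),\lambda)=4c+\langle a,\varphi_\alpha(t)\rangle,\qquad\text{for all }t\in F_{\alpha,\lambda}.$$
So the maximum of $h_a$ on $P$ is $4c+s(a)$, which is at least $\frac92-4\varepsilon$. The minimum of $h_a$ on $P$ is at least $4(1-\varepsilon)-2(2+\varepsilon)=-6\varepsilon$.

At each point of $K\setminus P$, either $y_\lambda$ or $x_\alpha$ vanishes. In the first case $|h_a|\le4\varepsilon+2(2+\varepsilon)$, and in the second case $|h_a|\le4(1+\varepsilon)+2\varepsilon$. Both bounds are equal to $4+6\varepsilon$, which is less than $\frac92-4\varepsilon$. ∎ Claim

Suppose that $Y$ is polyhedral. Then $a\mapsto\|h_a\|$ is the maximum of finitely many affine functions. By the Claim, $s$ is locally affine on a dense open subset $U$ of the annulus $1<|a|<2$, and its gradients on $U$ form a finite set $Z$.

If a support function has gradient $z$ at $a$, then $z$ belongs to the convex set and the value at $a$ is $\langle a,z\rangle$. Hence $s(a)=\max_{z\in Z}\langle a,z\rangle$ on $U$. By continuity and homogeneity, this holds on all of $\mathbb R^2$. So $C=\operatorname{conv}Z$ is a polygon, a contradiction. ∎

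### 3-2. A predual of $\ell_1(\omega_2)$

The hypothesis of Proposition 3-1.2 is easy to meet if the maps $\varphi_\alpha$ are forced to be affine.

**Theorem 3-2.1.** *There is a Choquet simplex $S$ of weight $\aleph_2$ such that $A(S)^*$ is isometric to $\ell_1(\omega_2)$ and no dense subspace of $A(S)$ is polyhedral. In particular, $A(S)$ is an $L_1$-predual of density $\aleph_2$ that is not a $\pi_1$-space.*

*Proof.* Take $A:=\omega_1$ and $\Lambda:=\omega_2$. Let every $F_{\alpha,\lambda}$ be the countable compact set
$$F:=\{(\pm1,0),(0,\pm1)\}\cup\{(\cos\tfrac1n,\sin\tfrac1n)\mid n\ge1\}.$$
Define
$$X:=\{f\in C(K)\mid t\mapsto f((\alpha,t),\infty)\text{ is affine on }\Delta,\text{ for each }\alpha\in A\}.$$
This closed subspace contains the constants, the $y_\lambda$, and the coordinates of the $x_\alpha$. Its density is $\aleph_2$.

*Claim.* $X$ has Riesz interpolation.

*Proof of Claim.* Let $f_1,f_2\le g_1,g_2$ in $X$. Define $h_0$ on $H\times\{\infty\}$ as the function that is affine on each triangle and agrees with $f_1\vee f_2$ at all vertices and at $(\infty,\infty)$. It is continuous, because its values on a triangle lie between its values at the vertices. The inequalities $f_1,f_2\le h_0\le g_1,g_2$ hold at the vertices and at $(\infty,\infty)$, thus on all of $H\times\{\infty\}$.

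Extend $h_0$ to $h_1\in C(K)$, and put
$$h:=(h_1\vee f_1\vee f_2)\wedge g_1\wedge g_2.$$
Then $f_1,f_2\le h\le g_1,g_2$. As $h$ extends $h_0$, it belongs to $X$. ∎ Claim

So $X$ is isometric to $A(S)$ for a Choquet simplex $S$ of weight $\aleph_2$, and $X^*$ is an $L_1$-space.

Let $K'$ be the set of all $(u,v)\in K$ such that either $u=\infty$, or $u=(\alpha,t)$ where $t$ belongs to $F$ or is a vertex of $\Delta$. Then $K'$ is a scattered compact space of cardinality $\aleph_2$, and restriction embeds $X$ isometrically into $C(K')$. Hence $X$ is an Asplund space [17], so $X^*$ has the Radon–Nikodým property. An $L_1$-space with that property is purely atomic [3]. As $X^*$ is a quotient of $\ell_1(K')$ and $X$ has density $\aleph_2$, it follows that $X^*$ is isometric to $\ell_1(\omega_2)$.

Now let $Y$ be a dense subspace of $X$. For each $\alpha\in A$, choose $f_\alpha$ with coordinates in $Y$ such that $|f_\alpha-x_\alpha|\le\varepsilon$. The map $\varphi_\alpha$ is affine. Its linear part $T_\alpha$ satisfies
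$$|T_\alpha t-t|=\tfrac12|\varphi_\alpha(t)-\varphi_\alpha(-t)-2t|\le\varepsilon,\qquad\text{whenever }|t|=1,$$
so it is invertible. Hence $\varphi_\alpha(F)$ is an infinite subset of an ellipse, and its convex hull is not a polygon. The support function of that hull is at least $(2^{-1/2}-\varepsilon)|a|\ge|a|/2$, so the hull contains $\frac12D$.

By Proposition 3-1.2, $Y$ is not polyhedral. The last statement of the theorem follows from Lemma 1-2.1. ∎

**Corollary 3-2.2.** *The simplex $S$ is not an inverse limit of polytopes with surjective affine bonding maps.*

*Proof.* Suppose that $S$ is the limit of such a system of polytopes $P_i$. By compactness, the limiting maps are surjective. The spaces $A(P_i)$ then embed isometrically into $A(S)$, as a directed family of polyhedral subspaces with dense union. This contradicts Theorem 3-2.1. ∎

### 3-3. A space of continuous functions

In $C(K)$ the maps $\varphi_\alpha$ are arbitrary continuous perturbations of the identity. We compensate by letting the sets $F_{\alpha,\lambda}$ vary.

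**Theorem 3-3.1.** *There is a two-dimensional compact space $K$, of weight $\min\{2^{\aleph_1},\mathfrak c^+\}$, such that no dense subspace of $C(K)$ is polyhedral. In particular, $C(K)$ is not a $\pi_1$-space.*

*Proof.* Let $\mathcal F$ be the set of all closed subsets of $\Delta$. It has cardinality $\mathfrak c$. We show that both of the following choices work.

(a) $A:=\omega_1$, $\Lambda:=\mathcal F^{\omega_1}\times\omega_2$, and $F_{\alpha,(h,\xi)}:=h(\alpha)$. The weight of $K$ is $2^{\aleph_1}$.

(b) $A:=\mathfrak c^+$, $\Lambda:=\mathcal F\times\omega_2$, and $F_{\alpha,(E,\xi)}:=E$. The weight of $K$ is $\mathfrak c^+$.

Let $Y$ be a dense subspace of $C(K)$. For each $\alpha\in A$, choose $f_\alpha$ with coordinates in $Y$ such that $|f_\alpha-x_\alpha|\le\varepsilon$. Define $\varphi_\alpha$ as before, and put
$$E_\alpha:=\varphi_\alpha^{-1}(\tfrac12D).$$
For each $z\in\frac12D$, the continuous map $t\mapsto z+t-\varphi_\alpha(t)$ sends $D$ into $D$. By Brouwer's Theorem it has a fixed point $t$, and then $\varphi_\alpha(t)=z$. Hence $\varphi_\alpha(E_\alpha)=\frac12D$.

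In case (a), put $A_0:=\omega_1$ and $\Lambda_0:=\{(E_\alpha\mid\alpha<\omega_1)\}\times\omega_2$. In case (b), there are $E\in\mathcal F$ and a set $A_0\subseteq A$ of cardinality $\aleph_1$ such that $E_\alpha=E$ for all $\alpha\in A_0$; put $\Lambda_0:=\{E\}\times\omega_2$.

In both cases $F_{\alpha,\lambda}=E_\alpha$ for all $(\alpha,\lambda)\in A_0\times\Lambda_0$. Now apply Proposition 3-1.2 and Lemma 1-2.1. ∎

## 4. Compact spaces of weight less than $\mathfrak p$

**Abstract.** We prove that the theorem of Michael and Pełczyński holds for compact spaces of weight less than $\mathfrak p$. All the partitions of unity are constructed at once, from finite approximations called blueprints. A blueprint confines finitely many maps to given polytopes and prescribes their values at finitely many points.

Fix a compact space $K$ of weight at most $\kappa$, where $\aleph_0\le\kappa<\mathfrak p$. Choose continuous maps $g_\gamma\colon K\to[0,1]$ and reals $\varepsilon_\gamma>0$, for $\gamma<\kappa$, such that
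$$\inf_{\gamma<\kappa}\bigl(\|g-g_\gamma\|+\varepsilon_\gamma\bigr)=0,\qquad\text{for each continuous }g\colon K\to[0,1].\tag{4.1}$$
An *index* is a nonempty finite subset of $\kappa$. For an index $s$, let $g_s:=(g_\gamma\mid\gamma\in s)$, and let $K_s\subseteq[0,1]^s$ be the image of $K$ under $g_s$. Let $\partial s$ be the set of all indices properly contained in $s$. For $r\subseteq s$, the restriction map $y\mapsto y|r$ sends $K_s$ onto $K_r$.

In this chapter, finite powers of $\mathbb R$ carry the maximum norm. A *box* is a product of compact intervals with rational endpoints.

### 4-1. Blueprints

Consider the following data:

- a finite set $J$ of indices such that $\partial s\subseteq J$ for all $s\in J$;
- for each $s\in J$, a polytope $P_s$, which is $[0,1]$ if $s$ is a singleton and a standard simplex otherwise;
- affine maps $\pi_r^s\colon P_s\to P_r$ with rational coefficients, for $s\in J$ and $r\in\partial s$, such that $\pi_{r'}^r\circ\pi_r^s=\pi_{r'}^s$ whenever $r'\in\partial r$;
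- for each $s\in J$, a finite set $\mathcal B_s$ of pairs $(C,Q)$, where $C$ is a box in $\mathbb R^s$ and $Q$ is a box in the ambient space of $P_s$;
- for each $s\in J$, a map $a_s$ from a finite subset of $K_s$ to the rational points of $P_s$.

We say that $(s,y)$ is *pinned* if $a_s(y)$ is defined. For $y\in K_s$, put
$$B_s(y):=P_s\cap\bigcap\{Q\mid(C,Q)\in\mathcal B_s\text{ and }y\in C\},\qquad
\sigma_s(y):=\begin{cases}\{a_s(y)\}&\text{if }(s,y)\text{ is pinned},\\ B_s(y)&\text{otherwise.}\end{cases}$$
For an index $t$ with $\partial t\subseteq J$ and for $y\in K_t$, put
$$Z_t(y):=\Bigl\{q\in\prod_{r\in\partial t}\sigma_r(y|r)\Bigm|\pi_{r'}^r(q_r)=q_{r'}\text{ whenever }r\in\partial t\text{ and }r'\in\partial r\Bigr\}.$$
Finally, put $\pi^s:=(\pi^s_r\mid r\in\partial s)$.

**Definition 4-1.1.** These data form a *blueprint* if the following conditions hold for all $s\in J$ and all $y\in K_s$.

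(B1) If $(s,y)$ is pinned, then $a_s(y)\in B_s(y)$, and for each $r\in\partial s$ the pair $(r,y|r)$ is pinned, with $a_r(y|r)=\pi_r^s(a_s(y))$.

(B2) $Z_s(y)\subseteq\pi^s(\sigma_s(y))$.

(B3) If $s$ is not a singleton, then every vertex of $P_s$ is a value of $a_s$.

(B4) If $s=\{\gamma\}$, then $B_s(y)\subseteq[y-\varepsilon_\gamma,y+\varepsilon_\gamma]$.

A second blueprint, with data marked by primes, *extends* the first if $J\subseteq J'$ and, for all $s\in J$, the polytope $P_s$ and the map $\pi^s$ are unchanged, $a'_s$ extends $a_s$, and $B'_s(y)\subseteq B_s(y)$ for all $y$. In that case $\sigma'_s(y)\subseteq\sigma_s(y)$.

For a singleton $s$, the set $Z_s(y)$ consists of the empty family, so (B2) says that $\sigma_s(y)\ne\varnothing$. The data with $J=\varnothing$ form a blueprint.

**Lemma 4-1.2.** *The following statements hold for every blueprint.*

*(i) Each $\sigma_s$ has finitely many values, and each $y_0\in K_s$ has a neighborhood on which $\sigma_s(y)\supseteq\sigma_s(y_0)$.*

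*(ii) All the sets $\sigma_s(y)$ and $Z_t(y)$ are nonempty polytopes with rational vertices.*

*(iii) If the maps $a_s$ are extended, with rational values, to larger finite domains in such a way that (B1) still holds, then the result is a blueprint.*

*Proof.* (i). Boxes are closed and finitely many pairs are pinned. So if $y\neq y_0$ is close to $y_0$, then $(s,y)$ is not pinned, and each box $C$ from $\mathcal B_s$ that contains $y$ also contains $y_0$.

(ii). By (B2), the coordinates of an element of $Z_t(y)$ can be chosen one after another, in order of increasing cardinality of the index. So $Z_t(y)\neq\varnothing$, and (B2) then gives $\sigma_s(y)\ne\varnothing$. All these sets are bounded and defined by finitely many rational linear inequalities.

(iii). Only (B2) needs to be checked. At a pinned pair it follows from (B1). At an unpinned pair $(s,y)$, the set $\sigma_s(y)$ is unchanged and $Z_s(y)$ can only shrink. ∎

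In particular, let $\partial t\subseteq J$, let $y\in K_t$, and let $q$ be a rational point of $Z_t(y)$. Setting $a_r(y|r):=q_r$ for all $r\in\partial t$ gives an extension of the blueprint. We call this operation *pinning $y$ to $q$*.

### 4-2. Two extension lemmas

**Lemma 4-2.1.** *For each $\eta>0$, every blueprint has an extension, with the same set $J$, in which all the sets $B_s(y)$ have diameter at most $\eta$.*

*Proof.* Let $L\ge1$ be a constant as in Theorem 1-2.2 that works for the finitely many restrictions of the maps $\pi^s$ to the polytopes $\sigma_s(y)$.

We first construct continuous selections $\psi_s$ of $\sigma_s$, for $s\in J$, such that $\pi^s_r(\psi_s(y))=\psi_r(y|r)$ for all $r\in\partial s$. We argue by induction on the cardinality of $s$. The map $z_s(y):=(\psi_r(y|r)\mid r\in\partial s)$ is continuous, and $z_s(y)\in Z_s(y)$. By (B2), the closed convex set
$$\Psi(y):=\{q\in\sigma_s(y)\mid\pi^s(q)=z_s(y)\}$$
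is nonempty. Let $q\in\Psi(y_0)$. For $y$ close to $y_0$ we have $q\in\sigma_s(y)$, so $\Psi(y)$ contains a point within $L\|z_s(y)-z_s(y_0)\|$ of $q$. Hence $\Psi$ is lower semicontinuous, and Theorem 1-2.3 gives $\psi_s$.

Choose positive rationals $\delta_s\le\eta/4$ such that $3L\delta_r\le\delta_s$ whenever $r\in\partial s$. Cover $K_s$ by finitely many boxes $C$, for each of which there is a rational point within $\delta_s$ of all points of $\psi_s(C\cap K_s)$. Let $Q$ be the closed ball of radius $2\delta_s$ around that point, and add the pair $(C,Q)$ to $\mathcal B_s$.

Each new set $B'_s(y)$ has diameter at most $\eta$. It contains every point of $B_s(y)$ within $\delta_s$ of $\psi_s(y)$, and all its points lie within $3\delta_s$ of $\psi_s(y)$. As $\psi_s$ extends $a_s$, condition (B1) is preserved. So are (B3) and (B4).

To check (B2), let $z\in Z'_s(y)$. Then $z\in\pi^s(\sigma_s(y))$ and $\|z-\pi^s(\psi_s(y))\|\le\delta_s/L$. So $z$ has a preimage in $\sigma_s(y)$ within $\delta_s$ of $\psi_s(y)$. This preimage belongs to $\sigma'_s(y)$. ∎

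To add a new index, we need a form of the $\Delta$-system argument of Erdős and Rado [5]. Call a set $k$ a *kernel* of a family $\mathcal A$ of sets if for every finite set $M$ there is $w\in\mathcal A$ with $k\subseteq w$ and $(w\setminus k)\cap M=\varnothing$.

**Lemma 4-2.2.** *Let $\mathcal A$ be a family of sets, each with at most $n$ elements. There is a finite set of kernels of $\mathcal A$ such that every member of $\mathcal A$ contains one of them.*

*Proof.* We argue by induction on $n$. The statement is clear if $\mathcal A$ is empty or if $\varnothing$ is a kernel, which covers the case $n=0$. Otherwise some finite set $M$ meets every member of $\mathcal A$. For each $m\in M$, apply the induction hypothesis to $\{w\setminus\{m\}\mid m\in w\in\mathcal A\}$, and add $m$ to each kernel obtained. The resulting sets are kernels of $\mathcal A$, and every member of $\mathcal A$ contains one of them. ∎

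**Lemma 4-2.3.** *For each index $t$, every blueprint has an extension in which $t\in J$.*

*Proof.* By induction on the cardinality of $t$, we may assume that $\partial t\subseteq J$ and $t\notin J$.

If $t=\{\gamma\}$, cover $[0,1]$ by finitely many compact intervals $C$ with rational endpoints and length at most $\varepsilon_\gamma$. Let $\mathcal B_t$ consist of the pairs $(C,C)$, and let $a_t$ be the empty map. Then $y\in B_t(y)\subseteq[y-\varepsilon_\gamma,y+\varepsilon_\gamma]$ for all $y\in K_t$, as required.

Now suppose that $t$ is not a singleton. For $y\in K_t$, put
$$\hat y:=\{(r,y|r)\mid r\in\partial t\},$$
and call $(B_r(y|r)\mid r\in\partial t)$ the *type* of $y$. Only finitely many types occur, and pinning does not change them. For each type $\tau=(\tau_r\mid r\in\partial t)$, Lemma 4-2.2 gives a finite set $\mathcal K_\tau$ of kernels of the family $\{\hat y\mid y\text{ has type }\tau\}$ such that each member of that family contains one of them.

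*Step 1: pinning the kernels.* For each $\tau$ and each $k\in\mathcal K_\tau$ in turn, choose $y$ with $k\subseteq\hat y$, and pin $y$ to a rational point of the current set $Z_t(y)$. After this, all elements of all the chosen kernels are pinned.

For $k\in\mathcal K_\tau$, let $Z(\tau,k)$ be the set of all $q\in\prod_{r\in\partial t}\tau_r$ such that
$$\pi^r_{r'}(q_r)=q_{r'}\ \text{ whenever }r'\in\partial r,\qquad q_r=a_r(x)\ \text{ whenever }(r,x)\in k.$$
This is a polytope with rational vertices, and further pinning does not affect it. At any later stage, let $y$ have type $\tau$, with $k\subseteq\hat y$. Then
$$Z_t(y)\subseteq Z(\tau,k),\tag{4.2}$$
with equality if no element of $\hat y\setminus k$ is pinned.

*Step 2: realizing the vertices.* Run through the finitely many triples $(\tau,k,q)$, where $k\in\mathcal K_\tau$ and $q$ is a vertex of $Z(\tau,k)$. As $k$ is a kernel, there is $y$ of type $\tau$ such that $k\subseteq\hat y$ and no element of $\hat y\setminus k$ has been pinned so far. Then $q\in Z_t(y)$, and we pin $y$ to $q$. Let $T$ be the finite set of all points $y$ used in this step.

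*Step 3: adding the index.* Let $P_t$ be a standard simplex whose vertices $e_y$ are indexed by $y\in T$. Define affine maps $\pi^t_r$ by
$$\pi^t_r(e_y):=a_r(y|r),\qquad\text{for }y\in T\text{ and }r\in\partial t.$$
By (B1), they commute with the maps already given. Put $\mathcal B_t:=\varnothing$, and put $a_t(y):=e_y$ for $y\in T$.

Conditions (B1) and (B3) hold at $t$ by construction, and (B2) follows at the points of $T$. By Step 2, the convex set $\pi^t(P_t)$ contains all vertices of every $Z(\tau,k)$. By (4.2), it contains every $Z_t(y)$. This gives (B2) at the remaining points of $K_t$. ∎

### 4-3. From blueprints to peaked partitions

**Lemma 4-3.1.** *The poset of all blueprints is $\sigma$-centered.*

*Proof.* Let $\Omega$ consist of all indices $s$ together with all pairs $(s,y)$ where $y\in K_s$. Then $\operatorname{card}\Omega\le\mathfrak c$. Encode a blueprint by the finite partial function on $\Omega$ that sends each $s\in J$ to $(P_s,\pi^s,\mathcal B_s)$ and each pinned pair $(s,y)$ to $a_s(y)$. At each argument, only countably many values are possible.

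A product of at most $\mathfrak c$ countable discrete spaces is separable [4, Theorem 2.3.15]. So there are countably many total functions on $\Omega$ such that every code is contained in one of them.

Take finitely many blueprints whose codes are contained in the same total function, and form the union of their data. This union satisfies (B1). On the set $J$ of any one of the given blueprints, it differs from that blueprint only by additional pinned pairs. By Lemma 4-1.2(iii), it satisfies the other conditions there. So the union is a common extension. ∎

**Theorem 4-3.2.** *If $K$ is a compact space of weight less than $\mathfrak p$, then $C(K)$ is the closure of a directed union of peaked partition subspaces.*

*Proof.* For an index $s$ and an integer $n\ge1$, consider the set of all blueprints in which $s\in J$ and all the sets $B_s(y)$ have diameter at most $1/n$. By Lemmas 4-2.1 and 4-2.3, this set is dense. By Lemma 4-3.1 and Bell's Theorem, some filter $\mathcal G$ meets all these $\kappa$ sets. The filter determines $P_s$ and $\pi^s$ for every index $s$.

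Fix $y\in K_s$. The sets $\sigma_s(y)$ given by the members of $\mathcal G$ form a downward directed family of nonempty compact sets, with arbitrarily small diameters. Let $\varphi_s(y)$ be their unique common point.

The map $\varphi_s\colon K_s\to P_s$ is continuous. Indeed, take a member of $\mathcal G$ in which all values of $\sigma_s$ have diameter at most $1/n$. By Lemma 4-1.2(i), for $y$ close to $y_0$, both $\varphi_s(y)$ and $\varphi_s(y_0)$ belong to $\sigma_s(y)$.

Let $r\in\partial s$. By (B2) and Lemma 4-1.2(ii), every blueprint with $s\in J$ has a point $q\in\sigma_s(y)$ with $\pi^s_r(q)\in\sigma_r(y|r)$. Letting the diameters tend to zero in $\mathcal G$, we get
$$\pi^s_r(\varphi_s(y))=\varphi_r(y|r).\tag{4.3}$$

If $s$ is not a singleton, then by (B3) the map $\varphi_s$ attains every vertex of the simplex $P_s$. So the coordinates of $\varphi_s\circ g_s$ form a peaked partition of unity on $K$. Let $E_s$ be their span.

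By (4.3), $E_s\subseteq E_t$ whenever $s\subseteq t$, so the $E_s$ form a directed family. Again by (4.3), if $\gamma\in s$, then $\varphi_{\{\gamma\}}\circ g_\gamma$ belongs to $E_s$. By (B4), this function is within $\varepsilon_\gamma$ of $g_\gamma$. By (4.1), the union of the $E_s$ is dense in $C(K)$. ∎

**Corollary 4-3.3.** *Let $\mathfrak w$ be the least weight of a compact space $K$ such that $C(K)$ is not a $\pi_1$-space. Then*
$$\max\{\aleph_2,\mathfrak p\}\le\mathfrak w\le\min\{2^{\aleph_1},\mathfrak c^+\}.$$
*Martin's Axiom implies that $\mathfrak w=\max\{\aleph_2,\mathfrak c\}$. If ZFC is consistent, then it does not decide whether every space $C(K)$ of density $\aleph_2$ is a $\pi_1$-space.*

*Proof.* The inequalities follow from Theorems 2-2.2, 3-3.1, and 4-3.2. If $\mathfrak c=\aleph_1$, then both bounds are equal to $\aleph_2$. If Martin's Axiom holds and $\mathfrak c>\aleph_1$, then both bounds are equal to $\mathfrak c$. So the last statement fails under the Continuum Hypothesis, and it holds under Martin's Axiom together with $\mathfrak c=\aleph_3$. ∎

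## 5. Discussion

For $L_1$-preduals and for Choquet simplices, the least size of a counterexample is $\aleph_2$ in every model of ZFC. For spaces $C(K)$, we have determined it only under additional hypotheses.

**Problem 1.** Does ZFC prove that $\mathfrak w\le\max\{\aleph_2,\mathfrak c\}$? Is $\mathfrak w<\mathfrak c$ consistent?

If $K$ is zero-dimensional, then its finite clopen partitions show that $C(K)$ is a $\pi_1^\infty$-space. Theorem 3-3.1 uses dimension two, through Brouwer's Theorem.

**Problem 2.** Is $C(K)$ a $\pi_1$-space for every compact space $K$ of covering dimension one?

The obstruction in Proposition 3-1.2 depends on the given norm.

**Problem 3.** Is every $L_1$-predual isomorphic to a $\pi_1^\infty$-space?
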